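\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[prop]{Definition}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\id{\mathrm{id}}
\newcommand\W{\mathcal{W}}
\newcommand\inv{^{-1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\let\phi=\varphi
\let\ep=\varepsilon
\let\del=\partial

\begin{document}

\title{Moduli Spaces of Unfoldings of Antiholomorphic Parabolic Fixed Points of Codimension~$k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We classify all analytic unfoldings of an antiholomorphic or holomorphic parabolic fixed point of codimension $k$, for every $k\geq1$ and without any genericity assumption. Each unfolding is conjugate to an explicit normal form, essentially unique once a scale is chosen. Its coefficients are analytic in the parameter and, apart from being small, arbitrary. This identifies the moduli space, which was known for generic unfoldings only when $k=1$. We show that the coincidence of weak and strong equivalence, proved by Godin and Rousseau for $k=1$, holds for all one-parameter unfoldings and fails for generic unfoldings of each codimension $k\geq2$. We also solve the realisation problem for the unfolded \'Ecalle--Voronin modulus in codimension $k$.
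\end{abstract}

\noindent{\footnotesize\textbf{Keywords} --- antiholomorphic dynamics, parabolic fixed point, unfoldings, normal forms, moduli space.\\
2020 \textit{Mathematics Subject Classification}. 37F46, 37F44, 32H50.}

\section{Introduction}

We consider analytic families that unfold an antiholomorphic parabolic fixed point of codimension $k$, that is, a germ $f_0(z)=\bar z+\cdots$ whose second iterate has a fixed point of multiplicity $k+1$. We ask when two such families are conjugate, and what the set of conjugacy classes is.

For a single holomorphic parabolic germ, the answer is due to \'Ecalle and Voronin \cite{E,V}. The class is encoded by $2k$ transition functions between Fatou coordinates, and these functions are essentially arbitrary. The antiholomorphic analogue is in \cite{GR1}. The transition functions were unfolded by Marde\v si\'c, Roussarie and Rousseau \cite{MRR} for generic families with $k=1$, by Rib\'on \cite{Ri1} for one-parameter families, and by Rousseau \cite{R1} for generic families of any codimension. The unfolded functions live on overlapping sectors of parameter space and are no longer arbitrary. For $k=1$, Christopher and Rousseau \cite{CR} found the \emph{compatibility condition} under which they are realised.

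Godin and Rousseau \cite{GR2} treated generic antiholomorphic unfoldings of codimension $1$. They classified them, proved that a weak equivalence implies an analytic one, and solved the realisation problem. Rousseau \cite{R2} extended the classification to generic unfoldings of codimension $k$. For $k>1$ the moduli space remained unknown, even for holomorphic families; the problem is stated as open in \cite{RT} and \cite{R2}.

We start from a normal form instead of the transition functions. We show that every holomorphic unfolding, with parameter $\eta$, is conjugate to the time-one map of a periodic equation
\begin{equation}\label{eq:nf}
\frac{dt}{dz}=\frac{1+b(\eta)z^k}{z^{k+1}+\ep_{k-1}(\eta)z^{k-1}+\dots+\ep_0(\eta)}
+\sum_{j\in\Z/2k}\frac{a_j(\eta,t)}{z_j}\Big(1-\frac z{z_j}\Big)^{(-1)^ji}.
\end{equation}
Here $z_j=re^{i\pi(2j-1)/2k}$ for a small number $r$, the \emph{scale}, and $a_j$ is a small Fourier series with only positive frequencies ($j$ even) or only negative ones ($j$ odd). The $a_j$ are analytic in $\eta$ on a full neighbourhood of the origin. They satisfy no relation, and they are unique up to a common translation of $t$ and a finite group of rotations. In the antiholomorphic case the $k$ functions of even index are free and determine the others (Theorem~\ref{theo:strong}). The number of parameters is arbitrary and no genericity is assumed. As for the normal forms of a single germ given by \'Ecalle \cite{E2} and Teyssier \cite{T}, the admissible scales depend on the object. The moduli space is thus a union of explicit charts indexed by $r$, and each class belongs to all the charts with $r$ small.

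The normal form shows how far the equivalence theorem of \cite{GR2} extends (Theorem~\ref{theo:weak}). A conjugacy that is continuous in the parameter can be replaced by an analytic one if there is one parameter, or if $f_0$ is not conjugate to its formal normal form. So can a $C^\infty$ conjugacy in all cases. But for each $k\geq2$ there are generic unfoldings that are conjugate with any prescribed finite smoothness and are not analytically equivalent. For one-parameter holomorphic families, a rigidity statement of this kind is due to Rib\'on \cite{Ri2}.

Finally we return to the transition functions and give a necessary and sufficient condition for their realisation (Theorem~\ref{theo:real}), expressed in terms of the modulus alone. Here we assume that the fixed points are simple for some parameter values, as they are in generic families. We use a variant of the modulus of \cite{R1} in which all strips are straight, so our sectors are cut differently. The idea of gluing sectorial realisations through the uniqueness of a normal form comes from the work of Rousseau and Teyssier \cite{RT} on saddle-nodes with an analytic center manifold.

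Sections~\ref{sec:prelim} and~\ref{sec:prep} contain the definitions and the preparation of the family. The normal form is constructed in Section~\ref{sec:nf}. Its key step is a linear estimate in which the maximum principle makes the dynamics near the fixed points irrelevant. Sections~\ref{sec:strong} and~\ref{sec:weak} give the strong and the weak classification, and Section~\ref{sec:real} the realisation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\sigma(z)=\bar z$ and $T_c(W)=W+c$. For a holomorphic function $u$ of several variables, $u^*(x)=\overline{u(\bar x)}$. If $u$ depends on the time $t$, then $u(\cdot+c)$ is its translate in $t$. The parameter is $\eta\in(\C^m,0)$, $m\geq 0$, and is often omitted. The letter $C$ stands for constants depending only on $k$.

We use the theorem of Earle and Hamilton \cite{EH}: a holomorphic map from a ball of a complex Banach space into a strictly smaller concentric ball has a unique fixed point, which is the limit of the iterates. This point therefore depends holomorphically on parameters.

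\subsection{Unfoldings of Parabolic Fixed Points}
\begin{deff}
A \emph{holomorphic unfolding} is a germ $g_\eta(z)$, holomorphic in $(\eta,z)$, with $g_0(z)=z+z^{k+1}+O(z^{k+2})$. An \emph{antiholomorphic unfolding} is a family $f_\eta=\sigma\circ\check f_\eta$, $\eta\in(\R^m,0)$, where $\check f$ is holomorphic in $(\eta,z)$, $\check f_0(z)=z+O(z^2)$, and the \emph{square} $g=\check f^*\circ\check f$ is a holomorphic unfolding.
\end{deff}

For real $\eta$ we have $g_\eta=f_\eta\circ f_\eta$. The normalisations cost nothing. A rotation brings an antiholomorphic parabolic germ to the form $\bar z+\cdots$. Its second iterate $z+cz^{k+1}+\cdots$ commutes with it, so $c$ is real. A real scaling gives $c=1$, except when $k$ is even and $c<0$. In that case we classify the inverse maps instead.

A \emph{conjugacy} from $f$ to $\hat f$ is a family of maps $h_\eta$, univalent on a fixed neighbourhood of $0$, with $h_0(0)=0$ and $h_\eta\circ f_\eta=\hat f_\eta\circ h_\eta$. It is \emph{strong} if it is analytic in $(\eta,z)$, and \emph{weak} if it is continuous. For holomorphic unfoldings, conjugacies are holomorphic in $\eta$ unless we say otherwise. Allowing a change of parameter amounts to first pulling back one of the families.

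\section{Prepared Unfoldings}\label{sec:prep}

\subsection{Formal Invariants and Prepared Form}
Given holomorphic germs $b(\eta)$ and $\ep(\eta)=(\ep_0,\dots,\ep_{k-1})$ with $\ep(0)=0$, we set
$$
P=z^{k+1}+\sum_{j<k}\ep_jz^j,\qquad X=\frac{P}{1+bz^k}\frac{\del}{\del z},\qquad \omega=\frac{1+bz^k}{P}\,dz.
$$
A holomorphic unfolding is \emph{prepared}, with \emph{formal invariants} $(\ep,b)$, if $g\equiv\exp X\bmod P^2$. It is \emph{generic} if $\eta\mapsto\ep(\eta)$ is a local diffeomorphism, and $\ep$ is then the canonical parameter of \cite{R1,R2}. The next lemma is a form of Kostov's theorem \cite{K,KR}. We prove it because we need it for continuous families.

\begin{lem}\label{lem:prep}
\begin{enumerate}
\item Every holomorphic unfolding is conjugate to a prepared one, by a conjugacy with $h_0'(0)=1$.
\item Let $g,\hat g$ be prepared and let $\Lambda\ni0$ be any set of parameters. Let $(h_\eta)_{\eta\in\Lambda}$ be a continuous conjugacy from $g$ to $\hat g$ with $h_0'(0)=1$. Then, for small $\eta\in\Lambda$, the formal invariants agree and $h\equiv\id\bmod P$.
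\end{enumerate}
\end{lem}
\begin{proof}
Let $\tilde P$ be the Weierstrass polynomial of $g-\id$. Composition with $g_\eta$ is an automorphism of $\C[z]/(\tilde P_\eta^2)$, unipotent for $\eta=0$. Its principal logarithm $L$ is holomorphic in $\eta$. It is a derivation, because $e^{sL}(uv)=e^{sL}u\cdot e^{sL}v$ is an identity between exponential polynomials in $s$ with small exponents, valid on $\Z$. As $g$ acts trivially modulo $\tilde P$, this derivation comes from a vector field $Y=\tilde P\cdot(\text{unit})\,\del_z$. Thus $g\equiv\exp Y\bmod\tilde P^2$, and $Y$ is unique modulo $\tilde P^2$. It follows that the polar part of the dual form $dz/Y$ is preserved by conjugacies.

The polar part of a form $\alpha$ with $k+1$ poles is determined by the moments $\mu_l(\alpha)=\frac1{2\pi i}\oint z^l\alpha$, $0\leq l\leq2k+1$. Indeed the difference of two such polar parts has a denominator of degree $2k+2$. Consider the map
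$$
(\ep,b,p)\longmapsto\big(\mu_l(p_*\omega)\big)_{l}=\Big(\frac1{2\pi i}\oint p^l\omega\Big)_{0\le l\le 2k+1},
$$
where $p=\sum_{j\leq k}p_jz^j$ is close to the identity. At $(0,b_0,\id)$, the last moment affected to first order by $b$, $p_j$, $\ep_j$ is respectively $\mu_0$, $\mu_{k+1-j}$, $\mu_{2k+1-j}$. The differential is triangular, so the map is a local diffeomorphism.

A classical change of coordinate, tangent to the identity, makes the polar part of $dz/Y$ at $\eta=0$ equal to $(z^{-k-1}+b_0z\inv)dz$. Inverting the above map then proves 1.

In 2, the moment $\mu_0$ gives $b=\hat b$. If $h_0=z+cz^j+\cdots$ with $2\leq j\leq k$, then $\mu_{k+1-j}$ gives $c=0$. Hence the remainder $p$ of $h$ modulo $P$ is close to the identity. Since $\oint h^l\omega=\oint p^l\omega$, local injectivity gives $\ep=\hat\ep$ and $p=\id$.
\end{proof}

\subsection{Suspension}
Let $U(\eta,z,t)$ be holomorphic and $1$-periodic in $t$. The equation $dt=\omega+U\,dz$ is a periodic vector field $dz/dt\equiv X\bmod P^2$. We call its integral curves the \emph{leaves} of $U$, and write $\Phi^U_s$ for its flow from time $0$ to time $s$. Then $\Phi_1^U$ is prepared, and
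\begin{equation}\label{eq:cocycle}
\Phi_s^{U(\cdot+c)}\circ\Phi_c^U=\Phi^U_{s+c},\qquad \Phi_s^U\equiv\id\bmod P.
\end{equation}
At $\eta=0$ we have $\Phi^U_s(z)=z+sz^{k+1}+\cdots$. By \eqref{eq:cocycle}, $\Phi_c^U$ conjugates $\Phi_1^U$ to $\Phi_1^{U(\cdot+c)}$. The following is a parametric version of the realisation of a germ as a holonomy \cite{PY}.

\begin{lem}\label{lem:susp}
Let $g$ be prepared and $\rho>0$. Then $g=\Phi_1^U$ for some $U$ that is holomorphic and bounded for $(\eta,z)$ small and $|\Im t|<\rho$.
\end{lem}
\begin{proof}
In the strip $|\Im t|<\rho$, let $V'=\{|\Re t|<\frac14\}$ and $V=\{-\frac14<\Re t<\frac54\}$. There is a bounded operator $J\colon H^\infty(V')\to H^\infty(V)$ with $Ju(t+1)-Ju(t)=u(t)$ and $Ju(0)=0$. To construct it, take a smooth function $\xi(\Re t)$ equal to $0$ for $\Re t<-\frac18$ and to $1$ for $\Re t>\frac18$. Then
$$
(\xi-1)(t)\,u(t)+\xi(t-1)\,u(t-1)-\iint_{V'}\cot\pi(t-s)\,u(s)\,\bar\del\xi(s)\,d\Re s\,d\Im s
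$$
is holomorphic on $V$ and solves the difference equation. We subtract its value at $0$.

By the implicit function theorem, $g\inv(z)=\exp((v(z)-1)X)(z)$ with $v$ divisible by $P$. Hence $v(\exp(sX)(z))=P(z)\tilde v(z,s)$, where $\tilde v$ is holomorphic for $s$ bounded and $(\eta,z)$ small. Since $P$ is small, the equation $\phi=P(z)\,J[\tilde v(z,\phi-t)]$ has a holomorphic solution $\phi(z,t)$, divisible by $P$. The function $F(z,t)=\exp((\phi-t)X)(z)$ satisfies $F(z,0)=z$ and $F(z,t+1)=g\inv(F(z,t))$. Its level sets are the leaves of $U$, where
$$
U\,dz=\frac{\phi_z\,dz+\phi_t\,\omega}{1-\phi_t}.
$$
This $U$ is holomorphic and periodic, and $\Phi_1^U=g$. Starting from a larger $\rho$ makes it bounded.
\end{proof}

\section{Normal Forms}\label{sec:nf}

\subsection{Definition}
For $j\in\Z/2k$ put $s_j=(-1)^j$, $\zeta_j=e^{i\pi(2j-1)/2k}$ and
$$
e_j(\zeta)=\zeta_j\inv(1-\zeta/\zeta_j)^{s_ji},
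$$
with the principal branch. Let $\ell_\rho$ be the Banach space of tuples $a=(a_j)$ with
$$
a_j(t)=\sum_{n\geq1}a_{j,n}e^{2\pi is_jnt},\qquad \|a\|_\rho=\sum_{j,n}|a_{j,n}|e^{2\pi\rho n}<\infty.
$$
The proofs below fix a constant $\delta>0$ depending only on $k$, and a constant $r_0>0$ depending only on $k$ and $b(0)$.

\begin{deff}
A \emph{normal form at scale} $r<r_0$ consists of formal invariants $(\ep,b)$ and a holomorphic germ $\eta\mapsto a(\eta)\in\ell_3$ with $\|a(0)\|_3<\delta$. We write $\Phi^a_s$ for the flow of \eqref{eq:nf}, and $g^a=\Phi_1^a$.
\end{deff}

The substitution $z\mapsto uz$, with $u=e^{2\pi il/k}$, replaces $\ep_j$ by $u^{j-1}\ep_j$ and $a_j$ by $a_{j+2l}$. We call it a \emph{rotation}.

We work in the variable $\zeta=z/r$ and put $\lambda=r^{-k}$. Equation \eqref{eq:nf} becomes
$$
\frac{dt}{d\zeta}=\lambda A+N,\qquad A=\frac{1+br^k\zeta^k}{Q(\zeta)},\qquad N=\sum_ja_je_j,
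$$
where $Q(\zeta)=r^{-k-1}P(r\zeta)$. We always choose $r$ small first and then $\eta$ small. Thus $\lambda$ is large and $A$ is close to $\zeta^{-k-1}$ on any given compact subset of $\C^*$. If $w=\zeta^{-k}$ and $\tau$ is a primitive of $\omega$, the \emph{time coordinate}, then $d\tau$ is close to $-(\lambda/k)\,dw$ there.

Let $K$ be the square $|\Re w|+|\Im w|\leq1$, and let
$$
D=\{\zeta:\zeta^{-k}\notin K\}\cup\{0\}.
$$
This domain is bounded, star-shaped, and contains the unit disc. The point $\zeta_j\in\del D$ is a corner, with $w=s_ji$. In the time coordinate it is a lowest point of $\del D$ for $j$ even, and a highest point for $j$ odd. Each $e_j$ is holomorphic and bounded on $D$.

\subsection{The Linear Equation}
\begin{lem}\label{lem:lin}
There is $\nu_0$ such that, for $r$ and $\eta$ small and for all real $\nu$ with $|\nu|\geq\nu_0$, every $u\in H^\infty(D)$ has a unique decomposition
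\begin{equation}\label{eq:lin}
u=\phi'+i\nu A\phi+\sum_{s_j=\operatorname{sgn}\nu}c_je_j,\qquad \phi\in H^\infty(D),\quad c\in\C^k.
\end{equation}
The function $\phi$ is divisible by $Q$, the decomposition is holomorphic in $\eta$, and $|\nu|\,\|\phi\|_\infty+|c|\leq C\|u\|_\infty$.
\end{lem}
\begin{proof}
By conjugation we may assume $\nu>0$. We first prove the estimate for a given solution. Put $v=\phi'+i\nu A\phi$, so that $(\phi e^{i\nu\tau/\lambda})'=ve^{i\nu\tau/\lambda}$.

From a point $w\notin K$ with $|w|\leq2$, follow the segment $w+s(\pm1-i)$, $0\leq s\leq1$, where the sign is that of $\Re w$. It avoids $K$, and $\Im\tau/\lambda$ increases along it at rate at least $1/2k$. Integration gives
$$
|\phi|\leq e^{-\nu/2k}\|\phi\|_\infty+C\|v\|_\infty/\nu
$$
at the starting point. Such points fill a neighbourhood of $\del D$ in $D$. The maximum principle therefore yields
\begin{equation}\label{eq:max}
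\nu\|\phi\|_\infty\leq C\|v\|_\infty\leq C(\|u\|_\infty+|c|).
\end{equation}

For $j$ even, consider the contour
$$
\zeta=\zeta_j(1+ky/\nu)^{-1/k},\qquad y=1+s(-1\pm i),\quad 0\leq s\leq\nu/k,
$$
oriented by increasing $\Im y$. It lies in $D$, since $|\Re w|+|\Im w|=1+k/\nu$ on it. Define
$$
I_j(u)=-\nu\int uE\,d\zeta,\qquad E=\exp\big(i\nu(\tau-\tau(\zeta_j))/\lambda\big).
$$
On the contour, $E=\exp(y(1+\vartheta))$ with $\vartheta$ uniformly small. Hence $|E|\leq Ce^{-s/2}$ and $|I_j(u)|\leq C\|u\|_\infty$. For fixed $y$ we have $1-\zeta/\zeta_j\sim y/\nu$. As $\nu\to\infty$ and $A\to\zeta^{-k-1}$, dominated convergence and Hankel's formula give
\begin{equation}\label{eq:hankel}
\nu^{i}I_j(e_j)\to\int y^ie^y\,dy=\frac{2\pi i}{\Gamma(-i)}\neq0,\qquad
I_j(e_l)\to\zeta_je_l(\zeta_j)\int e^y\,dy=0\quad(l\neq j).
\end{equation}
On the other hand $I_j(v)$ is a boundary term, so $|I_j(v)|\leq C\nu e^{-\nu/2k}\|\phi\|_\infty$. Applying $I_j$ to \eqref{eq:lin} and using \eqref{eq:max}, we get $|c|\leq C\|u\|_\infty+o(1)|c|$. This proves the estimate, and hence uniqueness.

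A solution must be of the form $\phi=Q\psi$, because $A\phi$ is holomorphic. Let $B=\{\psi:\psi'\in H^\infty(D)\}$. The inclusion $B\subset H^\infty(D)$ is compact, being the norm limit of the compact operators $\psi\mapsto\psi(s\,\cdot)$ as $s\uparrow1$. So the operator
$$
B\times\C^k\to H^\infty(D),\qquad(\psi,c)\mapsto(Q\psi)'+i\nu AQ\psi+\sum c_je_j,
$$
is a compact perturbation of $(\psi,c)\mapsto Q\psi'$. The kernel and the cokernel of the latter both have dimension $k+1$. Our operator thus has index $0$. It is injective, hence invertible, and it is holomorphic in $\eta$.
\end{proof}

Let $\W_\rho$ be the Banach algebra of series $u=\sum_{n\in\Z}u_n(\zeta)e^{2\pi int}$ with $u_n\in H^\infty(D)$ and norm $\|u\|_\rho=\sum\|u_n\|_\infty e^{2\pi\rho|n|}$. We apply Lemma~\ref{lem:lin} to $u_n$ with $\nu=2\pi n\lambda$ for $n\neq0$, and we integrate $u_0$ from $0$. This gives a unique decomposition
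\begin{equation}\label{eq:split}
u=\phi_\zeta+\lambda A\phi_t+N,\qquad\phi_0(0)=0,\qquad N=\sum a_je_j.
\end{equation}
We write $\phi=Su$ and $N=\Pi u$. These operators are holomorphic in $\eta$, and
$$
\|\phi\|_\rho+\|\phi_t\|_\rho+\|N\|_\rho+\|a\|_\rho\leq C\|u\|_\rho
$$
with $C$ independent of $\rho$. The corners of $D$ are what allow us to gain a full derivative in $t$.

\subsection{Existence}
The map $(\zeta,t)\mapsto(\zeta,t+\phi)$ sends the leaves of $N$ to those of $U$ if and only if
\begin{equation}\label{eq:gauge}
\phi_\zeta+\lambda A\phi_t+N=U(\zeta,t+\phi)-N\phi_t.
\end{equation}

\begin{lem}\label{lem:fix}
There is $\delta_1>0$ such that, if $\|U\|_{\rho+1}\leq\delta_1/4$, the equation
$$
u=U(\zeta,t+Su)-\Pi u\cdot\del_tSu
$$
has a unique solution with $\|u\|_\rho<\delta_1$. It is holomorphic in $\eta$, and $\|u\|_\rho\leq2\|U\|_{\rho+1}$.
\end{lem}
\begin{proof}
If $\|\phi\|_\rho\leq1$, then $\|e^{2\pi in\phi}\|_\rho\leq e^{2\pi|n|}$, so $\|U(\zeta,t+\phi)\|_\rho\leq\|U\|_{\rho+1}$. The right-hand side is therefore holomorphic in $u$, with norm at most $\|U\|_{\rho+1}+C\|u\|_\rho^2$. We choose $C\delta_1\leq\frac14$ and apply the Earle--Hamilton theorem.
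\end{proof}

\begin{prop}\label{prop:exist}
Let $g$ be prepared and $\rho\geq3$. For all small $r$ there is a normal form at scale $r$, with $\|a\|_\rho=O(r)$, and a conjugacy $h$ from $g^a$ to $g$ with $h_0=z+O(z^{k+2})$.
\end{prop}
\begin{proof}
Write $g=\Phi_1^U$ by Lemma~\ref{lem:susp}, on a strip of half-width $\rho+2$. In the variable $\zeta$, $U$ becomes $rU(r\zeta,t)$, whose norm in $\W_{\rho+1}$ is $O(r)$. Lemma~\ref{lem:fix} gives a solution $(\phi,N)$ of \eqref{eq:gauge}. The leaf of $N$ through $(z,0)$ is sent to the leaf of $U$ through $(h(z),0)$, where $h(z)=(\Phi^U_{\phi(z,0)})\inv(z)$. As $\phi$ is periodic, $h$ conjugates the time-one maps. At $\eta=0$ we have $\phi(0,t)=0$, which gives the form of $h_0$.
\end{proof}

\subsection{Uniqueness}
\begin{prop}\label{prop:uniq}
Let $g^a$ and $g^{\hat a}$ be normal forms at the same scale. Let $(h_\eta)_{\eta\in\Lambda}$, $0\in\Lambda$, be a continuous conjugacy from $g^a$ to $g^{\hat a}$ with $h_0=z+c_0z^{k+1}+\cdots$ and $c_0\in\R$. Then, for small $\eta\in\Lambda$, the formal invariants agree and
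$$
\hat a=a(\cdot+c),\qquad h=\Phi^a_c,
$$
where $c(\eta)$ is continuous and $c(0)=c_0$. The function $c$ is as regular in $\eta$ as $h$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:prep} the formal invariants agree and $h\equiv\id\bmod P$. A real translation of $\hat a$ preserves its norm, so by \eqref{eq:cocycle} we may assume $c_0=0$.

\emph{Near the origin.} The function
$$
\big(\Phi^{\hat a}_{t+s}\circ h\circ(\Phi^a_t)\inv(z)-z\big)/P(z)
$$
is holomorphic in $(z,t,s)$ and equals $s$ at $\eta=z=0$. Let $s=\phi(z,t)$ be its small zero, for $|\Im t|\leq2$. It is as regular in $\eta$ as $h$. It is $1$-periodic, because $h$ is a conjugacy. By construction $(z,t)\mapsto(z,t+\phi)$ sends the leaves of $N$ to those of $\hat N$. Choose $M$ large so that $|\phi|<\delta$ on the disc $\{|w|>M\}$ for small $\eta$.

\emph{Extension to $D$.} Along a leaf of $N$ we have
\begin{equation}\label{eq:transport}
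\frac{d\phi}{d\zeta}=\hat N(\zeta,t+\phi)-N(\zeta,t).
\end{equation}
For small $\eta$, the direction of $dw/dt$ is within $\pi/8$ of the real axis on $D\cap\{|w|\leq10M\}$. The complement of $K$ is the union of the two sets $V^\pm=\{|\Im w|\pm\Re w>1\}$.

Start from a point of $V^+$ with $|w|<2M$, and follow the leaf in real time, with $\Re w$ increasing, until $2M<\Re w<3M$. The path stays in $V^+\cap\{|w|<10M\}$ and $\Im t$ is constant on it. Its length in $\zeta$ is at most $C$, because $|d\zeta|=|w|^{-1-1/k}|dw|/k$. At the end point $\phi$ is known, and we integrate \eqref{eq:transport} backwards. The right-hand side is at most $C\delta$ while $|\phi|<1$, so the solution exists and $|\phi|\leq C\delta$.

This defines a holomorphic function over $V^+\cap\{|w|<2M\}$. It agrees with $\phi$ where $\Re w>M$, hence over the connected set $V^+\cap\{M<|w|<2M\}$. We do the same for $V^-$. Each component of $V^+\cap V^-\cap\{|w|<2M\}$ meets $\{|w|>M\}$, so the extensions agree. Thus $\phi$ extends to $D\times\{|\Im t|<2\}$ with $|\phi|\leq C\delta$. Cauchy's estimates give $\|\phi\|_1+\|\phi_t\|_1\leq C\delta$.

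\emph{Conclusion.} Put $c=-\phi_0(0)$ and $U=\hat N(\cdot-c)$. Then $\|U\|_2\leq C\delta$, and $(\phi+c,N)$ solves \eqref{eq:gauge}. Let $u$ be the common value of the two sides, so that $\|u\|_1\leq C\delta$. By the uniqueness of \eqref{eq:split}, $\phi+c=Su$ and $N=\Pi u$. So $u$ solves the equation of Lemma~\ref{lem:fix} with $\rho=1$. So does $U$, since $SU=0$ and $\Pi U=U$. For $\delta$ small it follows that $u=U$, that is, $\phi=-c$ and $\hat N=N(\cdot+c)$. Finally $\Phi^{\hat a}_{t-c}\circ h=\Phi^a_t$, and $t=c$ gives $h=\Phi_c^a$.
\end{proof}

\section{Strong Classification}\label{sec:strong}

\subsection{Holomorphic Unfoldings}
\begin{theo}\label{theo:hol}
Every holomorphic unfolding is conjugate to a normal form at every sufficiently small scale. Two unfoldings are conjugate if and only if they have normal forms at a common scale which, after a rotation, have the same formal invariants and satisfy $\hat a=a(\cdot+c)$ with $c(\eta)$ holomorphic. This then holds at every sufficiently small scale.
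\end{theo}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:prep} and Proposition~\ref{prop:exist}. If $\hat a=a(\cdot+c)$, then $\Phi^a_c$ is a conjugacy. Conversely, a conjugacy between prepared unfoldings has $h_0'(0)^k=1$. After a rotation, $h_0=z+c_0z^{k+1}+\cdots$ by Lemma~\ref{lem:prep}. Apply Proposition~\ref{prop:exist} to both unfoldings with $\rho=3+|\Im c_0|$. For small $r$, $a(\cdot+c_0)$ is again a normal form. It is conjugate to $g^{\hat a}$ by a map equal to $z+O(z^{k+2})$ at $\eta=0$, and Proposition~\ref{prop:uniq} applies.
\end{proof}

\subsection{Antiholomorphic Unfoldings}
A normal form is \emph{symmetric} if $\ep^*=\ep$, $b^*=b$ and $N^*=N(\cdot+\frac12)$. Since $e_j^*=e_{1-j}$, the last condition reads
\begin{equation}\label{eq:sym}
a_{1-j}(\cdot+\tfrac12)=a_j^*.
\end{equation}
So the $k$ functions $a_j$ of even index are free and determine the others. We set $f^a=\sigma\circ\Phi^a_{1/2}$. By \eqref{eq:cocycle} this is an antiholomorphic unfolding with square $g^a$.

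\begin{theo}[Strong Classification and Moduli Space]\label{theo:strong}
Let $k\geq1$ and $m\geq0$.
\begin{enumerate}
\item For every sufficiently small $r$, a given antiholomorphic unfolding is strongly conjugate to $f^a$ for some symmetric normal form at scale $r$. For any prescribed $\rho$ one can have $\|a\|_\rho=O(r)$.
\item Two symmetric normal forms at the same scale give strongly conjugate unfoldings if and only if, possibly after the rotation $z\mapsto-z$ when $k$ is even, they have the same formal invariants and $\hat a=a(\cdot+c)$, with $c$ real analytic and real valued on $(\R^m,0)$.
\end{enumerate}
\end{theo}
\begin{proof}
1. As in \cite{GR2,R2} we pass to the square $g$. A change of coordinate $h$ replaces $\check f$ by $h^*\circ\check f\circ h\inv$, so we may assume that $g$ is prepared. The map $\check f$ conjugates $g$ to $g^*$. By Lemma~\ref{lem:prep} the formal invariants are real and $\check f_0=z+c_0z^{k+1}+\cdots$. From $\check f^*\circ\check f=g$ we get $\Re c_0=\frac12$. The change of coordinate $\exp(\frac i2\Im c_0\,X)$ keeps $g$ prepared and makes $c_0=\frac12$.

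By Proposition~\ref{prop:exist} we may further assume that $g=g^a$ with $\|a\|_{\rho+1}=O(r)$, and still $c_0=\frac12$. Now $g^*$ is the normal form given by $N^*$. Proposition~\ref{prop:uniq} yields $N^*=N(\cdot+c)$ and $\check f=\Phi^a_c$, with $c(0)=\frac12$. Then $\Phi_1^a=\check f^*\circ\check f=\Phi^a_{c+c^*}$, so $c+c^*=1$.

Let $d=\frac12(c-\frac12)$. Then $d^*=-d$ and $d(0)=0$. The change of coordinate $\Phi^a_d$ replaces $N$ by $\tilde N=N(\cdot+d)$, and $\check f$ by $\Phi^a_{c-d}\circ(\Phi^a_d)\inv=\Phi^{\tilde N}_{1/2}$. Moreover $\tilde N^*=N(\cdot+c-d)=\tilde N(\cdot+\frac12)$.

2. Let $h$ be a conjugacy, strong or weak. It conjugates the squares, so $h_0'(0)^k=1$. Comparing linear terms in $h_0\circ f_0^a=f_0^{\hat a}\circ h_0$ shows that $h_0'(0)$ is real. After the rotation $z\mapsto-z$ if needed, $h_0=z+c_0z^{k+1}+\cdots$. The terms in $\bar z^{k+1}$ show that $c_0$ is real. By Proposition~\ref{prop:uniq}, $\hat a=a(\cdot+c)$ and $h=\Phi_c^a$. For real $\eta$ and any such $c$,
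$$
\Phi^a_c\circ f^a=\sigma\circ\Phi^a_{\bar c+1/2},\qquad f^{\hat a}\circ\Phi_c^a=\sigma\circ\Phi^a_{c+1/2}.
$$
Hence $\Phi_c^a$ conjugates $f^a$ to $f^{\hat a}$ exactly when $c$ is real. This proves both directions.
\end{proof}

\begin{cor}
Consider generic antiholomorphic unfoldings of codimension $k$, up to strong conjugacy and change of parameter. Each class is represented, at every sufficiently small scale, by a real analytic germ $b(\ep)$ and $k$ analytic germs $a_2,a_4,\dots,a_{2k}$ of the canonical parameter $\ep\in(\R^k,0)$. At a given scale these data are unique up to real translations $c(\ep)$ and, for $k$ even, the rotation $z\mapsto -z$. All data with $r<r_0$ and $\|a(0)\|_3<\delta$ occur.
\end{cor}

\section{Weak Classification}\label{sec:weak}

\subsection{Weak and Strong Conjugacy}
The proof of Theorem~\ref{theo:strong} shows that the weak conjugacies between symmetric normal forms are, up to $z\mapsto -z$, the maps $\Phi^a_c$ with $c$ real, continuous, and $\hat a=a(\cdot+c)$. Taking $m=0$, it also shows that $a(0)=0$ if and only if $f_0$ is analytically conjugate to its formal normal form $\sigma\circ\exp(X_0/2)$.

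\begin{theo}[Weak Classification]\label{theo:weak}
Two weakly conjugate antiholomorphic unfoldings are strongly conjugate in each of the following cases:
\begin{enumerate}
\item $f_0$ is not analytically conjugate to its formal normal form;
\item $m=1$;
\item the weak conjugacy is of class $C^\infty$.
\end{enumerate}
On the other hand, for every $k\geq2$ and $l\geq0$ there are two generic unfoldings of codimension $k$ with a conjugacy of class $C^{2l}$, analytic for $\eta\neq0$, which are not strongly conjugate, even after a change of parameter.
\end{theo}
\begin{proof}
We may assume that both unfoldings are in normal form and that $\hat a=a(\cdot+c)$. If $a\equiv0$ they are equal. Otherwise take a coefficient $\alpha=a_{j,n}\not\equiv0$, with $\alpha(0)\neq0$ in case 1. For real $\eta$ we have $\hat\alpha=\alpha e^{2\pi is_jnc}$.

We claim that $\alpha$ divides $\hat\alpha$ in $\C\{\eta\}$. This is clear in case 1. In case 2 it follows from $|\hat\alpha|=|\alpha|$. In case 3, $c$ is smooth, so $\alpha$ divides $\hat\alpha$ in $\C[[\eta]]$, hence in $\C\{\eta\}$ by faithful flatness. The quotient equals $e^{2\pi is_jnc}$ on a dense subset of $(\R^m,0)$, hence everywhere. So $c$ is analytic.

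For the example take $\eta=\ep\in\R^k$, $b=0$, $q=\sum\ep_j^2$ and $y=\ep_0^{2l+3}$. Let
$$
a_2=(q+iy)e^{2\pi it},\qquad\hat a_2=(q-iy)e^{2\pi it},
$$
let the other functions of even index vanish, and complete by \eqref{eq:sym}. Then $\hat a=a(\cdot+c)$ with $c=-\frac1\pi\arctan(y/q)$. This function is of class $C^{2l}$, and analytic for $\ep\neq0$.

Suppose there is a strong conjugacy after some change of parameter. It cannot involve $z\mapsto-z$, because for even $k$ we have $a_{2+k}=0$ and $\hat a_2\neq0$. So it preserves $\ep$, and $q+iy$ divides $q-iy$ in $\C\{\ep\}$. Then $q+iy$ divides $\ep_0^{2l+3}$. This is impossible, since $q+iy$ is not a unit and, as $k\geq2$, is not divisible by $\ep_0$.
\end{proof}

\section{Realisation}\label{sec:real}

In this section the formal invariants are fixed, and the discriminant $\Delta(\eta)$ of $P$ is not identically zero.

\subsection{Sectors and Rays}
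Following Douady, Estrada and Sentenac \cite{DES}, we cut $D$ along trajectories of a rotated vector field. For a set $I$ of roots of $P$, let $\varpi_I=2\pi i\sum_{p\in I}\operatorname{Res}_p\omega$. Let $\Theta$ consist of $2^{k+1}+1$ equally spaced angles from $\pi/3$ to $2\pi/3$. For $\theta\in\Theta$ put
$$
\Omega_\theta=\big\{\eta:\Delta(\eta)\neq0,\ \ \kappa|\varpi_I|<1+|\Im(e^{-i\theta}\varpi_I)|\text{ for all }I\big\}.
$$
We fix $\kappa>0$ so small that each $I$ excludes at most one $\theta$. The open sets $\Omega_\theta$ then cover $\{\Delta\neq0\}$.

\begin{lem}\label{lem:rays}
Let $\eta\in\Omega_\theta$ be small and $Y=e^{i\theta}X$.
\begin{enumerate}
\item A trajectory of $\pm Y$ that goes from $|w|\leq2$ to $|w|=3$ never returns to $|w|=2$.
\item The forward trajectory $\gamma_j$ of $-s_jY$ from $\zeta_j$ stays in $D$ and has length at most $C$ in the variable $\zeta$.
\item The roots are sinks or sources of $Y$, and every half-trajectory that stays in $D$ tends to a root.
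\end{enumerate}
\end{lem}
\begin{proof}
We prove 1 for all directions $\theta'$ within $\kappa/2$ of $\theta$. For any $M$ and small $\eta$, the trajectory is almost straight in $w$ until it reaches $|w|=M$. If it returned, we would get an arc with ends on $|w|=2$ and duration $T\geq\lambda M/C$. Closing it along the circle gives $e^{i\theta'}T=\pm\varpi_I+O(\lambda)$ for some $I$. The definition of $\Omega_\theta$ then gives $|\varpi_I|\leq C\lambda$, so $T\leq C\lambda$. This is absurd for $M$ large.

It follows that $\zeta$ is a holomorphic function of $s=(\tau-\tau(\zeta_j))/\lambda$, with values in $D$, on a cone of fixed opening around $\gamma_j$. On a narrower cone, Cauchy's estimate gives $|Q(\zeta)|\leq C|d\zeta/ds|\leq C/|s|$. So $\zeta$ is within $C|s|^{-1/(k+1)}$ of the roots. The components of this neighbourhood have diameter $O(|s|^{-1/(k+1)})$. A second Cauchy estimate gives $|d\zeta/ds|\leq C|s|^{-1-1/(k+1)}$, which proves 2.

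The period $\varpi_{\{p\}}$ of a root tends to infinity as $\eta\to0$, so it is not parallel to $e^{i\theta}$. Thus $p$ is a sink or a source. A periodic orbit would surround exactly one root, and is excluded for the same reason. The Poincar\'e--Bendixson theorem gives 3.
\end{proof}

Let $D^\theta$ be $D$ minus the roots and the \emph{rays} $\gamma_j$. Let $\Gamma_j$ be the curve formed by $\gamma_j$, the arc of $\del D$ from $\zeta_j$ to $\zeta_{j+1}$, and $\gamma_{j+1}$. Along it $\Im\tau$ is monotone and $|d\tau|\leq C|d\Im\tau|$. The two sides of $\gamma_j$ belong to $\Gamma_{j-1}$ and $\Gamma_j$. We label them $\mathrm e$ (even) and $\mathrm o$ (odd) by the parity of that index.

Near $\del D$ we take $\tau=b\log z+O(1/z)$ with the principal logarithm, and we continue it along each ray. Whenever $\tau$ is changed by a constant, maps of the time coordinate are conjugated by the corresponding translation.

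\subsection{Transition Functions}
\begin{lem}\label{lem:fatou}
Let $\eta\in\Omega_\theta$ be small and $\rho\geq3$. Let $U\in\W_\rho$ be small and continuous up to $\del D\setminus\{\zeta_j\}_j$. There is a function $\phi$, holomorphic on $D^\theta\times\{|\Im t|<\rho\}$ and periodic in $t$, such that:
\begin{enumerate}
\item $H=\tau-t-\phi$ is constant on the leaves of $U$;
\item $\|\phi_t\|_\rho\leq C\|U\|_\rho/\lambda$ on $D^\theta$, $\|\phi\|_\rho\leq C\|U\|_\rho$ on the $\Gamma_j$, and $\phi$ has mean zero in $t$ at $\zeta=1$;
\item along $\gamma_j$ we have $H_{\mathrm o}=\psi_j(H_{\mathrm e})$, where
$$
\psi_j=\id+\chi_j,\qquad\chi_j(W)=\sum_{n\geq1}\chi_{j,n}e^{-2\pi is_jnW}.
$$
\end{enumerate}
The $\chi_j$, and the values of $\phi$ on $\del D$, are holomorphic in $(\eta,U)$.
\end{lem}
\begin{proof}
Condition 1 reads $\phi_\zeta+\lambda A\phi_t=-U-U\phi_t$. For $n\neq0$ we solve it by
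\begin{equation}\label{eq:int}
\phi_n(\zeta)=\int_\zeta^{\text{root}}(U+U\phi_t)_n(\zeta')\,e^{2\pi in(\tau(\zeta')-\tau(\zeta))}\,d\zeta'.
\end{equation}
For $n>0$ the path follows $Y$ forwards. If it reaches $\del D$, which happens on the arc of some $\Gamma_j$, it continues upwards along $\Gamma_j$. For $n<0$ we go backwards and downwards. By Lemma~\ref{lem:rays}, the paths from two nearby points bound a half-strip in the time coordinate whose interior is mapped into $D^\theta$. Point 1 of that lemma covers the trajectories that pass close to a corner $w=\pm1$. By Cauchy's theorem, the integral is holomorphic in $\zeta$, and for a point of $\Gamma_j$ it can be computed along $\Gamma_j$.

On all these paths $|d\zeta'|\leq C|d\Im\tau|/\lambda$, so the integral operator has norm at most $C/(\lambda|n|)$. Hence \eqref{eq:int} is solved for $\phi_t$ by a Neumann series. The mode $\phi_0$ is a primitive of $-(U+U\phi_t)_0$. It is defined locally up to a constant, and it varies by at most $C\|U\|_\rho$ along each $\Gamma_j$.

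Along $\gamma_j$ the two first integrals satisfy $H_{\mathrm o}=\psi(H_{\mathrm e})$, with $\psi-\id$ periodic, holomorphic and bounded on a half-plane. So $\psi=\id+\text{const}+\chi_j$. The constant vanishes if and only if
\begin{equation}\label{eq:const}
\int_0^1(\phi_{\mathrm e}-\phi_{\mathrm o})(1+\del_t\phi_{\mathrm e})\,dt=0.
\end{equation}
This prescribes the jump of $\phi_0$ across $\gamma_j$. The jump is $O(\|U\|_\rho^2/\lambda^2)$, and it tends to $0$ at the end of the ray, since $\chi_j$ does. With this rule $\phi_0$ can be continued along any path avoiding the roots. Take a small loop around a root, transversal to $Y$. The monodromy is the integral of a bounded form plus at most $2k$ jumps. It tends to $0$ as the loop shrinks, so it is zero. Thus $\phi_0$ is well defined up to one constant, which we fix at $\zeta=1$.

When the rays are parametrised by time, \eqref{eq:int} restricted to $\Gamma_j$ is holomorphic in $(\eta,U)$. This gives the last assertion.
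\end{proof}

Let $g=\Phi_1^U$ be prepared and $r$ small. The function $H(\cdot,0)$ continues along the leaves from each $\Gamma_j$, and $H(g(z),0)=H(z,0)+1$. Being close to $\tau$, it uniformises the cylinder of orbits that cross $\Gamma_j$. It is therefore a Fatou coordinate as in \cite{MRR,R1}, and is unique up to a constant. Decreasing $r$, or applying a conjugacy with $h\equiv\id\bmod P$, moves $\Gamma_j$ by a bounded time and does not change this cylinder. So the following class depends only on $g$, and is invariant under such conjugacies.

\begin{deff}
A \emph{sectorial datum} is a family $\chi=(\chi_j^\theta)$ of series as in Lemma~\ref{lem:fatou}, holomorphic and bounded for $\eta\in\Omega_\theta$ small and $-s_j\Im W$ large. Two data are equivalent if they differ by substitutions $W\mapsto W+c_\theta(\eta)$, with $c_\theta$ holomorphic and bounded. The \emph{strong modulus} of $g$ is the class of the datum given by Lemma~\ref{lem:fatou}.
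\end{deff}

\subsection{Realisation on One Sector}
Given $\chi^\theta$ and $r$, put $x_j(t)=\chi_j^\theta(\tau(\zeta_j)-t)$. Since $\Im\tau(\zeta_j)\sim-s_j\lambda/k$, for each $\rho$ the norm $\|x\|_\rho$ is exponentially small in $\lambda$ as $r\to0$.

\begin{prop}\label{prop:sector}
There are $\delta_2,\delta_3>0$ such that, for $\rho\geq3$, $\eta\in\Omega_\theta$ small and $\lambda\|x\|_{\rho+1}\leq\delta_3$, exactly one $a$ with $\|a\|_\rho<\delta_2$ has the transition functions $\id+\chi_j^\theta$. It is holomorphic in $\eta$, and $\|a\|_\rho\leq C\lambda\|x\|_{\rho+1}$.
\end{prop}
\begin{proof}
Let $\phi$ be given by Lemma~\ref{lem:fatou} for $U=N$. We want
\begin{equation}\label{eq:match}
\phi_{\mathrm e}-\phi_{\mathrm o}=x_j(t+\phi_{\mathrm e})\quad\text{at }\zeta=\zeta_j.
\end{equation}
It suffices to match the frequencies of sign $s_j$. Indeed \eqref{eq:match} holds with some $\tilde x_j$ in place of $x_j$. The function $F=\tilde x_j-x_j$ is holomorphic on one half-cylinder and vanishes at its end. If those frequencies match, $F\circ(\id+\phi_{\mathrm e})$ extends boundedly to the opposite half-cylinder. Gluing the two by $\id+\phi_{\mathrm e}$ and adding the ends gives a holomorphic function on a compact Riemann surface. So $F=0$.

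Apply $\lambda\del_t$ to these frequencies of \eqref{eq:match}. Let $j$ be even and $n>0$, the other case being symmetric, and put $\nu=2\pi n\lambda$. By \eqref{eq:int}, the $n$-th coefficient on the left is
$$
\pm i\nu\int(N+N\phi_t)_n\,E\,d\zeta,
$$
taken over the two upward paths from $\zeta_j$. By Cauchy's theorem the term $N_n$ contributes $\pm iI_j(N_n)$, up to a quantity $O(e^{-\nu/C}\|N_n\|_\infty)$. By \eqref{eq:hankel}, these terms form a linear operator $L$ on $\ell_\rho$ with $\|L\inv\|\leq C$. The terms $N\phi_t$ have total norm at most $C\|a\|_\rho^2$. The right-hand side has norm at most $C\lambda\|x\|_{\rho+1}$, as in Lemma~\ref{lem:fix}.

The equation thus takes the form $a=\Psi(a)$, with $\Psi$ holomorphic and
$$
\|\Psi(a)\|_\rho\leq C\big(\|a\|_\rho^2+\lambda\|x\|_{\rho+1}\big).
$$
We conclude by the Earle--Hamilton theorem.
\end{proof}

We decrease $\delta_3$ so that $C\delta_3<\frac12\min(\delta,\delta_2)$. A datum is \emph{$r$-small} if $\lambda\|x\|_6\leq\delta_3$ on every $\Omega_\theta$. Each datum is $r$-small for all small $r$.

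\subsection{The Compatibility Condition}
Let $\eta\in\Omega_\theta\cap\Omega_{\theta'}$ with $\theta\neq\theta'$, and mark with a prime the objects attached to $\theta'$. The rays $\gamma_j$ cut each curve $\Gamma'_l$ into \emph{pieces}. We count a cut at a corner when $\Gamma_l'$ passes there from one side of the ray to the other.

\begin{deff}
An $r$-small datum is \emph{compatible} if there are holomorphic functions $W_\theta$ on $\Omega_\theta$, with $|W_\theta-\tau(r)|<\frac14$ (where $\tau(r)$ is the value at $z=r$), such that the following holds for all small $\eta\in\Omega_\theta\cap\Omega_{\theta'}$. To each piece $\Sigma$ of each $\Gamma_l'$ one can attach a holomorphic map $G$ on the band $\operatorname{dist}(\Im W,\Im\tau(\Sigma))<1$, commuting with $T_1$ and with $|G-\id|<\frac14$, so that:
\begin{enumerate}
\item if two consecutive pieces lie on the even and odd sides of $\gamma_j$, then $G_{\mathrm e}=G_{\mathrm o}\circ\psi_j^\theta$;
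\item along $\gamma_j'$, the maps attached to its even and odd sides satisfy $G_{\mathrm o}=\psi_j^{\theta'}\circ G_{\mathrm e}$;
\item the map $G_0$ of the piece through $z=r$ sends $W_\theta$ to $W_{\theta'}$.
\end{enumerate}
For real formal invariants, $\overline{\Omega_\theta}=\Omega_{\pi-\theta}$, the bar denoting conjugation. The datum is \emph{symmetrically compatible} if moreover
$$
(\chi_j^{\pi-\theta})^*=\chi^\theta_{1-j}\circ T_{1/2}\qquad\text{and}\qquad G_0(W^*_{\pi-\theta}-\tfrac12)=W^*_{\pi-\theta'}-\tfrac12.
$$
\end{deff}

These conditions involve only the datum and the formal invariants. Condition 1 says that the maps $G$ uniformise a chain of annuli glued by the $\psi_j^\theta$, which determines them up to one constant on each $\Gamma_l'$. Condition 2 says that comparing these uniformisations gives the $\psi_j^{\theta'}$. Condition 3 fixes the remaining translation.

\begin{theo}[Realisation]\label{theo:real}
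A class of sectorial data is the strong modulus of a prepared holomorphic unfolding if and only if it contains a datum that is $r$-small and compatible for some $r<r_0$. For real formal invariants, it is the strong modulus of a prepared square of an antiholomorphic unfolding if and only if it contains one that is $r$-small and symmetrically compatible. In both cases such a datum then exists for every sufficiently small $r$.
\end{theo}
\begin{proof}
\emph{Necessity.} For small $r$, take a normal form with $\|a\|_8=O(r)$, symmetric in the second case. Let $H^\theta$ and $\chi^\theta$ be given by Lemma~\ref{lem:fatou}. By \eqref{eq:const} and \eqref{eq:match}, $\lambda\|x\|_6\leq C\|a\|_8$, so the datum is $r$-small.

The function $\phi^\theta$ is small on $\del D$ and on the rays $\gamma_j$. As $\Gamma_l'$ has bounded length, $\phi^\theta$ is small on each piece. On a piece, the two first integrals are therefore related by $H^{\theta'}=G\circ H^\theta$ with $G$ close to the identity. Conditions 1--3 hold with $W_\theta=H^\theta(r,0)$. In the symmetric case
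\begin{equation}\label{eq:Hsym}
(H^{\pi-\theta})^*(z,t)=H^\theta(z,t+\tfrac12)+\tfrac12,
\end{equation}
which gives the two additional conditions.

\emph{Sufficiency.} Proposition~\ref{prop:sector} with $\rho=5$ gives, on each $\Omega_\theta$, a bounded holomorphic family $a^\theta$ with transition functions $\psi_j^\theta$. Let $H^\theta$ be its first integral. Define $c_\theta(\eta)$ by $H^\theta(r,c_\theta)=W_\theta$. It is holomorphic and $|c_\theta|<\frac12$.

Fix $\eta\in\Omega_\theta\cap\Omega_{\theta'}$. Let $\tilde H$ and $\tilde\chi$ be given by Lemma~\ref{lem:fatou} for the equation $a^\theta$ and the direction $\theta'$. By condition 1, $G\circ H^\theta$ is a first integral without jumps along $\Gamma'_l$. Hence it equals $F_l(\tilde H)$, with $F_l$ entire and $F_l-\id$ bounded. So $F_l=T_{d_l}$ with $|d_l|<\frac12$. Comparing constant terms in condition 2 shows that all the $d_l$ equal one number $d$, and then $\tilde\chi_j=\chi_j^{\theta'}\circ T_d$.

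The construction of Lemma~\ref{lem:fatou} commutes with translations of $t$. So $a^\theta(\cdot+d)$ has, in the direction $\theta'$, the first integral $\tilde H(\cdot+d)+d$ and the transition functions $\psi_j^{\theta'}$. The uniqueness in Proposition~\ref{prop:sector}, with $\rho=4$, gives
$$
a^{\theta'}=a^\theta(\cdot+d),\qquad H^{\theta'}(r,t)=G_0\big(H^\theta(r,t+d)\big).
$$
Condition 3 now yields $d=c_\theta-c_{\theta'}$. Thus the families $a^\theta(\cdot+c_\theta)$ agree on the overlaps. They define a holomorphic map $a$ from $\{\Delta\neq0\}$ to $\ell_3$, of norm at most $\delta/2$. By Riemann's theorem it extends to a neighbourhood of $\eta=0$, and $g^a$ realises the class.

In the symmetric case, the uniqueness in Proposition~\ref{prop:sector} gives $(N^{\pi-\theta})^*=N^\theta(\cdot+\frac12)$ and \eqref{eq:Hsym}. Hence $H^\theta(r,c^*_{\pi-\theta}+\frac12)=W^*_{\pi-\theta}-\frac12$. The additional condition on $G_0$ then gives $d=c^*_{\pi-\theta}-c^*_{\pi-\theta'}$ as well. We may therefore glue with $\frac12(c_\theta+c^*_{\pi-\theta})$ in place of $c_\theta$. The resulting normal form satisfies $N^*=N(\cdot+\frac12)$, so $g^a$ is the square of $f^a$.
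\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} C.~Christopher and C.~Rousseau. The moduli space of germs of generic families of analytic diffeomorphisms unfolding a parabolic fixed point. \emph{Int. Math. Res. Not.}, 2014(9):2494--2558, 2014.

\bibitem{DES} A.~Douady, F.~Estrada and P.~Sentenac. Champs de vecteurs polynomiaux sur $\C$. Manuscript, 2005.

\bibitem{EH} C.~J. Earle and R.~S. Hamilton. A fixed point theorem for holomorphic mappings. In \emph{Global Analysis}, Proc. Sympos. Pure Math. 16, 1970.

\bibitem{E} J.~\'Ecalle. \emph{Les fonctions r\'esurgentes. Tome III}. Publ. Math. d'Orsay, 1985.

\bibitem{E2} J.~\'Ecalle. Twisted resurgence monomials and canonical-spherical synthesis of local objects. In \emph{Analyzable Functions and Applications}, Contemp. Math. 373, 2005.

\bibitem{GR1} J.~Godin and C.~Rousseau. Analytic classification of germs of parabolic antiholomorphic diffeomorphisms of codimension $k$. arXiv:2001.06428.

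\bibitem{GR2} J.~Godin and C.~Rousseau. Analytic classification of generic unfoldings of antiholomorphic parabolic fixed points of codimension 1. arXiv:2105.10348.

\bibitem{KR} M.~Klime\v s and C.~Rousseau. On the universal unfolding of vector fields in one variable: a proof of Kostov's theorem. \emph{Qual. Theory Dyn. Syst.}, 19, 2020.

\bibitem{K} V.~P. Kostov. Versal deformations of differential forms of degree $\alpha$ on the line. \emph{Funct. Anal. Appl.}, 18, 1984.

\bibitem{MRR} P.~Marde\v si\'c, R.~Roussarie and C.~Rousseau. Modulus of analytic classification for unfoldings of generic parabolic diffeomorphisms. \emph{Moscow Math. J.}, 4(2):455--502, 2004.

\bibitem{PY} R.~P\'erez-Marco and J.-C. Yoccoz. Germes de feuilletages holomorphes \`a holonomie prescrite. \emph{Ast\'erisque}, 222, 1994.

\bibitem{Ri1} J.~Rib\'on. Modulus of analytic classification for unfoldings of resonant diffeomorphisms. arXiv:math/0608545.

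\bibitem{Ri2} J.~Rib\'on. Multisummability of unfoldings of tangent to the identity diffeomorphisms. arXiv:1009.3518.

\bibitem{R1} C.~Rousseau. Analytic moduli for unfoldings of germs of generic analytic diffeomorphisms with a codimension $k$ parabolic point. \emph{Ergodic Theory Dynam. Systems}, 35(1):274--292, 2015.

\bibitem{R2} C.~Rousseau. Generic unfolding of an antiholomorphic parabolic point of codimension $k$. arXiv:2301.11684.

\bibitem{RT} C.~Rousseau and L.~Teyssier. Analytic normal forms and inverse problems for unfoldings of 2-dimensional saddle-nodes with analytic center manifold. arXiv:1810.04890.

\bibitem{T} L.~Teyssier. Spherical normal forms for germs of parabolic line biholomorphisms. arXiv:2009.13127.

\bibitem{V} S.~M. Voronin. Analytic classification of germs of conformal mappings $(\C,0)\to(\C,0)$ with identity linear part. \emph{Funct. Anal. Appl.}, 15:1--13, 1981.

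\end{thebibliography}

\end{document}
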